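# Cooling by measurement at its speed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A thermal resonator can be cooled by measuring an ancilla coupled to it with Jaynes-Cummings strength $g_m$. We find the best ground-state fidelity that this method can guarantee at all temperatures in a time $t$. It is exactly $F=1-\exp(-g_m^2t^2/4)$. The value is attained by draining the excited level of the ancilla through an external level at an explicit time-dependent rate, which does not depend on the temperature. In the high-temperature limit, no combination of ancilla driving, quantum memory, adaptive measurement and displacement feedback does better, unless its success probability is exponentially small in the initial occupation. We also prove a bound at each finite temperature and construct a finite pulse sequence that needs only one measurement. A precooling stage raises the success probability arbitrarily close to one at a cost in time that depends on neither the temperature nor the target fidelity. With a quantum register, the optimal fidelity is reached deterministically from every initial state.

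## I. Introduction

Most uses of a quantum resonator begin with the removal of its thermal excitations. The environment keeps restoring them, so the speed of a cooling method matters as much as its final state. General bounds on cooling are known [1,2], but the fastest protocol for a given interaction is rarely available in closed form.

In cooling by measurement, the resonator interacts with an ancilla, and a run is kept only if the ancilla is found in a chosen state [3–5]. With equally spaced measurements on a qubit, some excited Fock states escape the selection. Yan and Jing [6] moved these cooling-free states to much higher excitation numbers by driving the qubit's excited level to an external level. For a magnon mode at 10 K they obtained a fidelity of about 0.7 after 300 measurements, and about 0.92 after 60 measurements of a hybrid sequence.

Other improvements use numerically optimized single-shot controls [7,8], unequal intervals [9], reinforcement learning [10,11], or ancillas with more coupled levels [12]. Adiabatic passage distinguishes the vacuum from all other Fock states when it is slow enough [13], and trapped ions have been cooled by heralding the ground state [14,15]. Modular-variable measurements with feedback extract entropy efficiently [16]. To our knowledge, none of these works determines the best fidelity available in a given time, or attains it.

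In this work we solve that problem. The shortest time that guarantees an infidelity $\epsilon$ at every temperature is

$$
t_\epsilon=\frac{2}{g_m}\sqrt{\ln\frac1\epsilon}. \tag{1}
$$

The optimal error is therefore Gaussian in time, whereas repetition of a fixed measurement cycle gives at best exponential decay. The upper and lower bounds agree exactly, including the prefactor of the error.

Section II gives the optimal protocol, and Sec. III shows that it cannot be improved. Section IV turns it into a finite pulse sequence and evaluates it for the magnon parameters of Ref. [6]. Section V removes the low success probability. Section VI discusses the scope of the results. The longer derivations are in the appendices.

## II. Cooling model and optimal coefficient

We use the model of Ref. [6] with a time-dependent drive. The ancilla has levels $|g\rangle$, $|e\rangle$ and $|f\rangle$. In the rotating frame and on resonance,

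$$
H=H_{\rm JC}+\big[g_f(t)|f\rangle\langle e|+{\rm H.c.}\big],\qquad H_{\rm JC}=g_m(\sigma^+b+\sigma^-b^\dagger), \tag{2}
$$

where $\sigma^+=|e\rangle\langle g|$. The ancilla starts in $|g\rangle$. The resonator starts in a thermal state $\rho$ with mean occupation $\bar n$ and populations $p_n=(1-q)q^n$, where $q=\bar n/(\bar n+1)$. As in Ref. [6], measurements are instantaneous and thermalization during the protocol is neglected.

The external level serves as an adjustable drain for $|e\rangle$. For example, if $|f\rangle$ decays at a large rate $\Gamma$ to a level outside the three, the amplitude of $|e\rangle$ is damped at the rate $\kappa=2|g_f|^2/\Gamma$. A run is accepted if nothing has been drained and the ancilla is found in $|g\rangle$ at time $t$. The protocol is thus defined by the conditional Hamiltonian $H_{\rm JC}-i\kappa(t)|e\rangle\langle e|$. Section IV gives a realization with no decay.

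The state $|g,n\rangle$ evolves into $\alpha_n|g,n\rangle-ic_n|e,n-1\rangle$, with

$$
\dot\alpha_n=-g_m\sqrt n\,c_n,\qquad \dot c_n=g_m\sqrt n\,\alpha_n-\kappa c_n . \tag{3}
$$

Acceptance multiplies $p_n$ by $\alpha_n^2$, where $\alpha_n$ is the cooling coefficient and $\alpha_0=1$. The success probability and the ground-state fidelity are

$$
P_s=\sum_{n\ge0}p_n\alpha_n^2,\qquad F=p_0/P_s . \tag{4}
$$

We choose

$$
\kappa(t)=\frac{g_m^2t}{2}\coth\frac{g_m^2t^2}{8}-\frac1t . \tag{5}
$$

This rate is positive. It behaves as $3/t$ at short times and approaches a linear ramp at long times. The initial divergence is harmless: switching the drain on only at a time $t_0>0$ changes $\alpha_n$ by at most $2g_m\sqrt n\,t_0$.

Throughout the paper we write

$$
y=g_m^2t^2/4 .
$$

Appendix A shows that the solution of Eq. (3) is

$$
\alpha_n=\frac{w_n(y)}{w_0(y)},\qquad w_n(y)=\int_0^y e^{-u}L_n(u)\,du , \tag{6}
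$$

where $L_n$ is the Laguerre polynomial and $w_0=1-e^{-y}$. For instance, $\alpha_1=y/(e^y-1)$.

The $L_n$ form an orthonormal basis for the weight $e^{-u}$ on $[0,\infty)$, and the $w_n$ are the expansion coefficients of the indicator function of $[0,y]$. Parseval's identity gives $\sum_{n\ge0}w_n^2=w_0$, which is the sum rule

$$
\sum_{n\ge1}\alpha_n^2=\frac1{e^y-1}. \tag{7}
$$

The sum covers all excited states and has no thermal weight, so the cooling range is unlimited. Since $p_n\le p_0$, Eqs. (4) and (7) give

$$
\boxed{\,F\ge1-e^{-g_m^2t^2/4}\,},\qquad p_0\le P_s\le\frac{p_0}{1-e^{-y}} . \tag{8}
$$

These inequalities hold at every temperature and every stopping time. They also hold for any nonthermal state in which the vacuum is the most populated Fock state. The fidelity bound becomes an equality as $\bar n\to\infty$.

For a thermal state, $nq^n\le\sum_{k=1}^nq^k\le\bar n$. The final mean occupation therefore satisfies

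$$
\bar n_{\rm final}\le\sum_{n\ge1}nq^n\alpha_n^2\le\frac{\bar n}{e^y-1}. \tag{9}
$$

## III. Speed limit for all protocols

We now allow far more control than Sec. II uses. The ancilla may include any number of additional levels and quantum registers, but only the transition $|g\rangle\leftrightarrow|e\rangle$ couples to the resonator. The ancilla is initially uncorrelated with the resonator. A protocol is a finite sequence of the following operations:

1. Evolution under $H_{\rm JC}+H_c$, where $H_c$ is a bounded ancilla Hamiltonian of arbitrary strength.
2. An arbitrary instantaneous operation or measurement on the ancilla.
3. An instantaneous displacement $D(\beta)=e^{\beta b^\dagger-\beta^*b}$ or phase rotation of the resonator.

Every step may depend on earlier outcomes, and the whole protocol may depend on $\bar n$. Any set of records may be accepted, provided that the evolution time on each of them is at most $t$. Here $P_s$ is the total probability of acceptance and $F$ is the fidelity of the accepted ensemble. Continuous driving and monitoring are understood as limits of such sequences, and the bound below passes to these limits.

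**Every such protocol satisfies, for all $\delta\ge0$,**

$$
\boxed{\,\sqrt{1-F}\ \ge\ e^{-(\sqrt y+\delta)^2/2}-\frac{2\,e^{-\nu\delta^2/2}}{\sqrt{P_s}}\,},\qquad \nu=\big(\sqrt{\bar n+1}+\sqrt{\bar n}\big)^2 . \tag{10}
$$

To prove this, expand a Hilbert-Schmidt operator in displacements [17]:

$$
A=\int\frac{d^2\beta}{\pi}\chi_A(\beta)D(\beta),\qquad \|A\|^2\equiv{\rm Tr}A^\dagger A=\int\frac{d^2\beta}{\pi}|\chi_A|^2 .
$$

We say that $A$ has radius $R$ if $\chi_A$ vanishes for $|\beta|>R$. Let $K_j$ be the Kraus operators on the resonator for the accepted records, so that $\sum_jK_j^\dagger K_j\le1$. Sums over continuous outcomes are read as integrals. Appendix B establishes two facts.

*Light cone.* Each $K_j$ equals $W_jK_j'$, where $W_j$ is a displacement times a rotation. If $A$ has radius $\delta$, then $K_j'A$ has radius $\delta+g_mt/2=\delta+\sqrt y$.

*Overlap bound.* If $Z$ has radius $R$ and $|\gamma\rangle$ is any coherent state, then $\langle\gamma|ZZ^\dagger|\gamma\rangle\le(1-e^{-R^2})\|Z\|^2$.

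Let $Q=1-|0\rangle\langle0|$. Since $W_j^\dagger|0\rangle$ is a coherent state, the two facts give, for every $A$ of radius $\delta$,

$$
\|QK_jA\|\ge\lambda\|K_jA\|,\qquad \lambda=e^{-(\sqrt y+\delta)^2/2}. \tag{11}
$$

We apply this to the square root of the thermal state. The identity

$$
{\rm Tr}\big[z^{b^\dagger b}D(\beta)\big]=\frac1{1-z}\exp\Big[-\frac{1+z}{1-z}\,\frac{|\beta|^2}{2}\Big]
$$

with $z=\sqrt q$ gives $|\chi_{\sqrt\rho}(\beta)|^2=\nu e^{-\nu|\beta|^2}$. Cutting $\chi_{\sqrt\rho}$ at $|\beta|=\delta$ splits $\sqrt\rho=A+B$, where $A$ has radius $\delta$ and $\|B\|=e^{-\nu\delta^2/2}$.

For a family of operators, write $\|Z_j\|_\Sigma=(\sum_j\|Z_j\|^2)^{1/2}$. Then $\|K_j\sqrt\rho\|_\Sigma=\sqrt{P_s}$ and $\|K_jB\|_\Sigma\le\|B\|$. The triangle inequality and Eq. (11) yield

$$
\begin{aligned}
\sqrt{P_s(1-F)}&=\|QK_j\sqrt\rho\|_\Sigma\\
&\ge\lambda\|K_jA\|_\Sigma-\|B\|\\
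&\ge\lambda\sqrt{P_s}-(1+\lambda)\|B\| .
\end{aligned}
$$

Since $\lambda\le1$, Eq. (10) follows.

Now fix $t$ and let $\bar n\to\infty$, assuming only that $\ln(1/P_s)=o(\bar n)$. This assumption includes the usual heralding probability $P_s\simeq1/(\bar n+1)$. Since $\nu\ge4\bar n$, the last term of Eq. (10) vanishes in the limit for every $\delta>0$. Letting $\delta\to0$ afterwards gives

$$
\limsup_{\bar n\to\infty}F\le1-e^{-g_m^2t^2/4}. \tag{12}
$$

Equations (8) and (12) prove that the protocol of Sec. II is optimal and establish Eq. (1).

Equation (10) also bounds the time at a finite temperature. Suppose that $1-F\le\epsilon\le1/4$, and take $0<\mu\le1$. Choosing $\delta$ so that the last term of Eq. (10) equals $\mu\sqrt\epsilon$ gives

$$
\frac{g_mt}{2}\ge\sqrt{\ln\frac1{(1+\mu)^2\epsilon}}-\sqrt{\frac1\nu\ln\frac4{\mu^2\epsilon P_s}} . \tag{13}
$$

For fixed $\bar n>0$ and $P_s$ bounded below, the right side grows as $(1-\nu^{-1/2})\sqrt{\ln(1/\epsilon)}$ when $\epsilon\to0$. The scaling in Eq. (1) is therefore optimal at every nonzero temperature.

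## IV. Single-measurement cooling of magnons

The drain can be replaced by coherent pulses. Two fast $\pi$ pulses on $|e\rangle\leftrightarrow|f\rangle$ with different laser phases give $|e\rangle$ any desired phase. Divide $t$ into an odd number $N$ of equal intervals of evolution under $H_{\rm JC}$, apply one such phase shift between successive intervals, and measure $|g\rangle\langle g|$ once at the end. This uses only the Hamiltonian (2), with the pulses taken to be instantaneous.

Define

$$
M=\frac{\pi N}{2g_mt},\qquad \zeta=9\,(y/M^2)^{1/4}.
$$

Appendix C shows that if $1\le y\le M^2$ and $\zeta<M$, there are phases, independent of the temperature, for which $P_s\ge p_0$ and

$$
\frac1F-1\le\Big(\frac{1+\zeta}{1-\zeta/M}\Big)^2\frac1{e^y-1}+(\bar n+1)\,e^{-M^2/(\bar n+1)} . \tag{14}
$$

Letting $N\to\infty$ recovers the fidelity bound (8).

A moderate $N$ already suffices. Take $e^y=1+800/\epsilon$ and $M^2\ge\max\{y,\,18^2,\,(\bar n+1)\ln[2(\bar n+1)/\epsilon]\}$. Each term of Eq. (14) is then at most $\epsilon/2$. Infidelity $\epsilon$ is thus reached in a time $t_\epsilon[1+o(1)]$ as $\epsilon\to0$, with one measurement and

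$$
N=O\Big(\sqrt{(\bar n+1)\,\ln\tfrac{\bar n+1}{\epsilon}\,\ln\tfrac1\epsilon}\Big)
$$

pulses.

We now take the magnon parameters of Ref. [6]: $g_m=2\pi\times1$ MHz, $\omega_m=15.6\times10^9\ {\rm s}^{-1}$, and $\bar n\approx83$ at 10 K. The measurement interval used there is $700/\omega_m\approx45$ ns. The first two rows of the table are the results reported in that work. The others are evaluations of Eqs. (8) and (14).

| Protocol | Time | Infidelity |
|---|---|---|
| External-level assisted [6], 300 measurements | 13.5 μs | ≈ 0.3 |
| Hybrid [6], 60 measurements | 2.7 μs | ≈ 0.08 |
| Eq. (5), any temperature | 0.51 μs | ≤ 0.08 |
| Eq. (5), any temperature | 0.84 μs | ≤ $10^{-3}$ |
| Eq. (5), any temperature | 1.19 μs | ≤ $10^{-6}$ |
| One measurement, $N=201$, $g_mt=7$ | 1.11 μs | < $10^{-4}$ |

At 100 K, Ref. [6] reduces the occupation from about 800 to about 10 in 4.2 μs. Equation (9) guarantees an occupation below $10^{-3}$ in 1.19 μs.

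Little room for improvement remains at that temperature. For $\bar n=800$, $\epsilon=10^{-6}$ and $P_s\ge1/801$, Eq. (13) with $\mu=0.1$ requires $g_mt\ge7.2$. Equation (1) gives $g_mt_\epsilon\approx7.43$, which is within 4% of this limit.

## V. Hybrid protocols with high success probability

The protocols above succeed with probability close to $1/(\bar n+1)$. This cost can be removed if we also allow pulses on $|g\rangle\leftrightarrow|e\rangle$ and displacements of the resonator. Both belong to the class of Sec. III. Appendix D derives the two following results in the limit of fast pulses.

First, consider the same three-level ancilla. For every $0<\eta<1/2$ there is a constant $C_\eta$ such that any initial state can be cooled with

$$
P_s\ge1-\eta,\qquad F\ge1-\epsilon,\qquad t\le t_\epsilon+C_\eta/g_m . \tag{15}
$$

The constant depends on neither the initial state nor $\epsilon$. A first stage measures the two quadratures bit by bit and displaces the resonator back to the origin. It adapts the semiclassical Fourier transform [18] and is related to the methods of Refs. [16,19]. A fixed number of unconditional rounds then brings the vacuum population above $1-\eta$, and the protocol of Sec. II completes the cooling.

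Second, if the ancilla includes a quantum register, no run needs to be discarded. A measurement of the Arthurs-Kelly type [20] with a truncated Gaussian pointer, followed by one displacement, gives

$$
P_s=1,\qquad F=1-e^{-g_m^2t^2/4} \tag{16}
$$

for every initial state. By Eq. (12), this is the optimal worst-case fidelity of a deterministic reset.

## VI. Discussion and conclusion

The optimal cooling law has a geometric origin. The vacuum projector is a superposition of displacements with Gaussian weights, and in a time $t$ the ancilla can produce displacements only up to $|\beta|=g_mt/2$. The fraction of the squared Gaussian outside this disc is $e^{-y}$. The rate (5) implements exactly the part inside it, as Eq. (D2) shows.

The lower bound extends to a coupling $g_m(J^\dagger b+Jb^\dagger)$ with any finite-dimensional ancilla operator $J$. The speed $g_m/2$ in Appendix B is replaced by $g_m$ times the numerical radius of $J$. For the uniform $d$-level ladder of Ref. [12], this radius is $\cos[\pi/(d+1)]<1$. Such a ladder can therefore shorten the time (1) by less than a factor of two, whatever its size.

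Two ideas from quantum search are related to our construction. Mizel used a scheduled damping to suppress oscillations [21]. Buhrman *et al.* obtained a $\sqrt{\ln(1/\epsilon)}$ query cost by exploiting the integer number of solutions [22]. Here too the integer spectrum is essential. If $n$ is replaced by a noninteger $s$ in Eq. (6), the coefficient falls only as $y^{-s}/\Gamma(1-s)$ at large $y$ [23]. Errors in the calibration of $g_m$ will therefore limit the Gaussian decay in practice, as will heating and finite pulse lengths. We have not analyzed these effects, and the comparisons in Sec. IV refer to the ideal model.

The optimum is exact as a guarantee over all temperatures. At one fixed temperature, Eqs. (1) and (13) leave the leading constant undetermined within a factor $1-\nu^{-1/2}$.

In conclusion, we have determined the speed limit of cooling by measurement through a Jaynes-Cummings ancilla and given a closed-form protocol that reaches it. A single external level is enough to achieve the optimal fidelity $1-\exp(-g_m^2t^2/4)$, with no cooling-free states and no knowledge of the temperature.

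## Appendix A: Cooling coefficient

For later use, we replace $n$ by a real number $s\ge0$ and define $w_s$ by Eq. (6) with $L_s(u)={}_1F_1(-s;1;u)$. The Laguerre equation reads $(ue^{-u}L_s')'+se^{-u}L_s=0$. Integrating it from $0$ to $y$ gives $ye^{-y}L_s'(y)=-sw_s(y)$. Since $e^yw_s'=L_s$, we obtain

$$
(e^yw_s')'=-\frac sy\,e^yw_s,\qquad e^yw_0'=1 .
$$

The ratio $\alpha=w_s/w_0$ therefore obeys

$$
(e^yw_0^2\alpha')'=w_0\,(e^yw_s')'=-\frac sy\,e^yw_0^2\,\alpha ,
$$

where $e^yw_0^2=4\sinh^2(y/2)$. In terms of $r=g_mt=2\sqrt y$, this becomes

$$
\frac{d^2\alpha}{dr^2}+k(r)\frac{d\alpha}{dr}+s\alpha=0,\qquad k=\frac{d\ln m}{dr},\qquad m(r)=\frac{\sinh^2(r^2/8)}{r}. \tag{A1}
$$

Equation (A1) is Eq. (3) with $c_n$ eliminated, and $g_mk$ is the rate (5). This rate is positive because $rk=2y\coth(y/2)-1\ge3$.

The function $\alpha$ is analytic in $y$ at the origin and equals 1 there. Hence $(\alpha,c)\to(1,0)$ as $t\to0$. Because $\kappa\ge0$, Eq. (3) never increases the Euclidean distance between two solutions. The solution with this initial limit is therefore unique, and $\alpha^2+c^2\le1$.

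Finally, during $[0,t_0]$ the vector $(\alpha,c)$ moves at most $g_m\sqrt s\,t_0$ from $(1,0)$, with or without the drain. This follows from Duhamel's formula, since the initial vector is undamped and the evolution is contractive. The later evolution does not increase the difference between the two cases. This proves the estimate stated after Eq. (5).

## Appendix B: Light cone and overlap bound

*Light cone.* The argument is that for the finite propagation speed of the Dirac equation [24]. For an angle $\varphi$, write $be^{-i\varphi}=X+iY$ with Hermitian $X$ and $Y$. In the $X$ representation, $Y=-(i/2)\partial_x$. Absorbing $\varphi$ into the definition of the Pauli operators of the coupled transition, we have

$$
H_{\rm JC}+H_c=(g_m\sigma_xX+H_c)-g_m\sigma_yY . \tag{B1}
$$

The first term generates an evolution that is local in $x$. In a time $\tau$, the second translates the ancilla components by $0$ or $\pm g_m\tau/2$.

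The operator $H_{\rm JC}$ is a direct sum of finite blocks and $H_c$ is bounded, so their sum is essentially self-adjoint and Trotter's formula applies. Wave functions supported in a closed interval form a closed subspace. It follows that the full evolution enlarges an interval of support by at most $g_m\tau/2$ on each side. This holds for every $\varphi$.

Ancilla operations do not enlarge supports. Conjugation by a displacement or a rotation preserves the propagation bound, since the former translates supports and the latter changes $\varphi$. We can therefore move all operations of type 3 to the end of a record and collect them in $W_j$. Decompose the initial ancilla state into pure states and resolve the final one in a basis. The remaining resonator operator $K_j'$ enlarges supports by at most $g_mt/2$ in every quadrature.

Let $A(x,x')$ be the kernel of $A$ in the $X$ representation, and write $\beta e^{-i\varphi}=u+iv$. Up to a phase,

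$$
\chi_A(\beta)=\int dx\,e^{-2ivx}A(x,x-u).
$$

Thus $\chi_A$ vanishes for $|u|>\delta$ if and only if the kernel vanishes for $|x-x'|>\delta$, both almost everywhere. Applying $K_j'$ to each column $A(\cdot,x')$ shows that $\chi_{K_j'A}$ is supported in the strip $|u|\le\delta+g_mt/2$. The intersection of these strips over a countable dense set of angles is the claimed disc.

*Overlap bound.* Let $Z$ have radius $R$ and let $|\psi\rangle$ be a unit vector. The Cauchy-Schwarz inequality gives

$$
|\langle\gamma|Z|\psi\rangle|^2\le\|Z\|^2\int_{|\beta|\le R}\frac{d^2\beta}{\pi}\,|\langle\gamma|D(\beta)|\psi\rangle|^2=\|Z\|^2\,\langle\psi'|\Pi_R|\psi'\rangle ,
$$

where $|\psi'\rangle=D^\dagger(\gamma)|\psi\rangle$ and

$$
\Pi_R=\int_{|\beta|\le R}\frac{d^2\beta}{\pi}|\beta\rangle\langle\beta|=\sum_{n\ge0}\Big(1-e^{-R^2}\sum_{l=0}^n\frac{R^{2l}}{l!}\Big)|n\rangle\langle n| .
$$

This is Daubechies' localization operator [25]. Its largest eigenvalue is $1-e^{-R^2}$. Maximizing over $|\psi\rangle$ proves the bound.

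## Appendix C: Finite pulse sequence

We use the following theorem of quantum signal processing [26], in the form of Theorems 3 and 4 of Ref. [27]. Let $N$ be odd, and let $\mathcal P$ be an odd polynomial of degree at most $N$. Suppose that $|\mathcal P|\le1$ on $[-1,1]$ and $|\mathcal P|\ge1$ on the rest of the real line. Then there are phases $\phi_0,\dots,\phi_N$ such that the upper-left entry of

$$
e^{i\phi_0\sigma_z}\prod_{l=1}^N\big(e^{i\theta\sigma_x}e^{i\phi_l\sigma_z}\big)
$$

is $\mathcal P(\cos\theta)$ for $0\le\theta\le\pi$. Other Jaynes-Cummings applications of this theorem appear in Refs. [28,29].

In the block $\{|g,n\rangle,|e,n-1\rangle\}$, one interval of our sequence is $e^{-ih\sqrt n\sigma_x}$ with $h=g_mt/N$. Conjugation by $\sigma_z$ reverses the angle and leaves the diagonal entries of the product unchanged. The sequence can therefore realize the cooling coefficient $\mathcal P(\cos h\sqrt n)$, up to a phase common to all $n$. It remains to construct $\mathcal P$.

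Let $a(x)$ be the solution of Eq. (A1) with $s=x^2$, evaluated at the final time $r_1=g_mt$. Thus $a(\sqrt n)=\alpha_n$.

*Positivity.* Following Kac [30], consider a particle that starts at the origin with a random velocity $\pm1$ and reverses direction at the rate $k(r)/2$. Let $\xi$ be its position, and let $z_\pm$ be the expectation of $e^{ix\xi}$ restricted to velocity $\pm1$. Then

$$
z_\pm'=\pm ixz_\pm-\tfrac k2(z_\pm-z_\mp).
$$

The combinations $z_++z_-$ and $-i(z_+-z_-)$ obey Eq. (3) in the variable $r$, with $\sqrt n$ replaced by $x$. Cut off the rate near $r=0$ and remove the cutoff as in Appendix A. The position distributions all lie in $[-r_1,r_1]$, so their weak limit does too. Hence $a$ is the Fourier transform of a symmetric probability measure on that interval.

*Decay.* Suppose that $x\ge\sqrt y\ge1$. With primes now denoting $d/dr$, the function $U=\sqrt m\,\alpha$ satisfies

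$$
U''+\Big(\Omega^2-\frac3{4r^2}\Big)U=0,\qquad \Omega^2=x^2-\frac{r^2}{16}.
$$

For $r\le r_1$ we have $\Omega^2\ge3x^2/4$. The energy $E=U'^2+\Omega^2U^2$ then obeys

$$
E'=\frac{3UU'}{2r^2}-\frac r8U^2\le\frac{\sqrt3}{2xr^2}E .
$$

Starting from $r_0=2/x\le2\le r_1$, we find $E(r_1)\le e^{\sqrt3/4}E(r_0)$.

At $r_0$ we have $k\le4/r_0=2x$ and $m\le0.14\,x^{-3}$. Together with $U'=\sqrt m\,(-xc+k\alpha/2)$ and $\alpha^2+c^2\le1$, this gives $E(r_0)\le3x^2m(r_0)\le0.42/x$. Consequently $U(r_1)^2\le x^{-3}$, and

$$
|a(x)|\le\frac{(4y)^{1/4}}{\sinh(y/2)}\,|x|^{-3/2}\le\frac{3.6\,y^{1/4}}{\sqrt{e^y-1}}\,|x|^{-3/2}\qquad(x^2\ge y\ge1). \tag{C1}
$$

In particular, $a$ is integrable. The probability measure therefore has a continuous even density $G\ge0$, which vanishes for $|\xi|\ge r_1$.

*The polynomial.* Since $2M=\pi/h$, Poisson summation gives

$$
\mathcal A(x)\equiv\sum_{j\in\mathbb Z}(-1)^ja(x+2jM)=2h\sum_{l\ {\rm odd},\ |l|\le N}G(lh)\cos(lhx). \tag{C2}
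$$

For $|x|\le M$, Eq. (C1) and the bound $\sum_{j\ge1}[(2j-1)^{-3/2}+(2j+1)^{-3/2}]<2.4$ imply

$$
|\mathcal A(x)-a(x)|\le\Delta\equiv\frac{\zeta}{M\sqrt{e^y-1}}\le\frac\zeta M .
$$

Hence $\mathcal A(0)\ge1-\zeta/M>0$, and we may define $\mathcal P(\cos hx)=\mathcal A(x)/\mathcal A(0)$. By Eq. (C2), $\mathcal P$ is a convex combination of odd Chebyshev polynomials of degree at most $N$. It therefore satisfies the hypotheses of the theorem, and $\mathcal P(1)=1$.

The fidelity is given by $1/F-1=\sum_{n\ge1}q^n\mathcal P(\cos h\sqrt n)^2$. By Eq. (7) and the triangle inequality, the terms with $n\le M^2$ contribute at most

$$
\frac{\big[(e^y-1)^{-1/2}+M\Delta\big]^2}{(1-\zeta/M)^2}.
$$

The remaining terms contribute at most $q^{M^2}/(1-q)\le(\bar n+1)e^{-M^2/(\bar n+1)}$. The sum of the two bounds is Eq. (14).

## Appendix D: Precooling and deterministic reset

Fast $\pi$ pulses about the $x$ axis of the qubit reverse the sign of the last term in Eq. (B1). By Trotter's formula, they reduce $H_{\rm JC}$ to $g_m\sigma_xX$. The angle $\varphi$ of the quadrature can be chosen freely.

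*Precooling.* Draw a number $x$ uniformly from $[0,\pi)$. In step $l=1,\dots,L$, prepare $|g\rangle$ and evolve under $g_m\sigma_xX$ for a time $2^{-l}/g_m$. Then apply $e^{i2^{-l}x\sigma_x}$ and measure the qubit. If the outcome is $e$, increase $x$ by $2^{l-1}\pi$.

With the updated $x$, the Kraus operator of this step is $\cos[2^{-l}(X-x)]$ up to a phase. Later updates of $x$ change only its sign. The whole record therefore has the Kraus operator

$$
\prod_{l=1}^L\cos[2^{-l}(X-x)]=\frac{\sin(X-x)}{2^L\sin[2^{-L}(X-x)]}.
$$

Reduce $x$ modulo $2^L\pi$ to the interval $[-2^{L-1}\pi,2^{L-1}\pi)$, and displace the resonator by $-x$. As $L\to\infty$, the Kraus operators converge strongly to $S(X)D(-x)$ with measure $dx/\pi$, where $S(z)=\sin z/z$. The total evolution time is less than $1/g_m$.

Repeat the procedure for $Y$. A displacement along $Y$ commutes with $S(X)$, so the combined Kraus operators are $S(Y)S(X)D^\dagger(\gamma)$ up to a phase, with measure $d^2\gamma/\pi^2$. Every state $\rho$ satisfies

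$$
\int\frac{d^2\gamma}{\pi}D^\dagger(\gamma)\rho D(\gamma)=1 . \tag{D1}
$$

The limiting output is therefore $\rho_*=S(Y)S(X)^2S(Y)/\pi$, whatever the input. It has unit trace, because ${\rm Tr}[S(X)^2S(Y)^2]=\pi^{-1}(\int S^2)^2=\pi$. By Fatou's lemma and normalization, the Fock populations at finite $L$ converge to those of $\rho_*$ in total variation.

Next, run the protocol of Sec. II with $y=1$, accept every outcome, and reset the ancilla. This round takes a time $2/g_m$ and leaves the vacuum unchanged. By Eq. (7), it maps $|n\rangle$ to $|n-1\rangle$ with probability at least $1-1/(e-1)>0.4$ for $n\ge1$, and otherwise leaves $|n\rangle$ unchanged.

Some number $\ell_\eta$ of rounds therefore brings the vacuum population of the fixed state $\rho_*$ above $1-\eta/2$. For any given input and sufficiently large $L$, the same rounds bring it above $1-\eta$. The vacuum is then the most populated state, so Eq. (8) applies to a final heralded round of duration $t_\epsilon$. This proves Eq. (15) with $C_\eta=2+2\ell_\eta$. Only the number $L$ of steps and the pulse rate depend on the input.

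*Deterministic reset.* Prepare a register with a complex coordinate $\beta$ and measure $d^2\beta/\pi$ in the wave function $e^{-|\beta|^2/2}/\sqrt{w_0}$, restricted to $|\beta|\le\sqrt y$. This wave function is normalized.

Controlled on $\beta$, prepare the qubit in an eigenstate of the Pauli operator belonging to the appropriate quadrature. Apply the pulsed evolution above for a time $2|\beta|/g_m\le t$, and then transfer the qubit to the uncoupled level $|f\rangle$. In the limit of fast pulses, this applies $D(\beta)$ to the resonator.

The diagonal elements of $D(\beta)$ are $e^{-|\beta|^2/2}L_n(|\beta|^2)$, and its off-diagonal elements vanish on angular averaging. Hence

$$
V\equiv\int_{|\beta|\le\sqrt y}\frac{d^2\beta}{\pi}\,e^{-|\beta|^2/2}D(\beta)=\sum_{n\ge0}w_n(y)\,|n\rangle\langle n| . \tag{D2}
$$

Measure the register in the Fourier basis. The outcome $\gamma$, with measure $d^2\gamma/\pi$, inserts the factor $e^{\gamma\beta^*-\gamma^*\beta}$ into this integral. Its Kraus operator is thus $D(\gamma)VD^\dagger(\gamma)/\sqrt{w_0}$.

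Finally, displace the resonator by $-\gamma$ and average over all outcomes. By Eq. (D1), the output is $V^2/w_0$ for every input. Its vacuum population is $w_0=1-e^{-y}$, which proves Eq. (16).
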